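\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Gg}{\mathbb{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
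\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tm}{\mathrm{tame}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\langle\ell\rangle}

\begin{document}
\title{Reflex fields and finiteness properties of torsion fields of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety over a finitely generated field of characteristic zero. By a theorem of Gajda and Petersen, the Galois group of its torsion field becomes topologically finitely generated after one adjoins the maximal abelian extension of a suitable number field $k$. We determine all such $k$. They are the fields containing a number field $k_A$, which we describe in terms of Hodge--Tate cocharacters. The field $k_A$ always contains the reflex field of $A$, and equals it if the Mumford--Tate conjecture holds for $A$. In particular the roots of unity need not suffice, even when $A$ has only trivial endomorphisms. Over finitely generated extensions of algebraically closed, finite or local fields of any characteristic, we prove that the Galois group of the torsion field is finitely presented if and only if the geometric monodromy group is simply connected.
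\end{abstract}

\section{Introduction}
The torsion field $K_\tor(A)$ of an abelian variety $A$ over a field $K$ is the largest separable extension of $K$ inside the field generated by the torsion points of $A$. For an extension $\Omega/K$ we put $G_A(\Omega)=\Gal(\Omega K_\tor(A)/\Omega)$. A number field $k$ has abelian extensions $k^\dagger\subset k_\tm\subset k_\ab$. Here $k_\ab$ is the maximal one, and $k_\tm$ is the maximal one with at most tame ramification at every finite place. The field $k^\dagger$ is the compositum, over all primes $\ell$, of the finite abelian extensions of degree prime to $\ell$ that are unramified outside $\ell\infty$.

Suppose that $K$ is finitely generated over a subfield $\kappa$. Gajda and Petersen \cite[Theorem 1.1]{gp} proved that $G_A(K)$ is topologically finitely generated if $\Gal(\kappa)$ is, or if $\kappa$ is a local field. If $\kappa$ is a number field, they proved that $G_A(k^\dagger K)$ is topologically finitely generated for some unspecified number field $k$. We determine which number fields $k$ are needed, and when these groups are finitely presented.

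For $K$ finitely generated over $\Qq$ we fix an embedding $\ol K\subset\Cc$ and write $\bM$ for the Mumford--Tate group of $A_\Cc$. The \emph{reflex field} $E_A\subset\ol K$ is the field of definition of the conjugacy class of the Hodge cocharacter of $\bM$. Let $\bG_\ell$ be the identity component of the $\ell$-adic algebraic monodromy group of $A$, and let $K^\conn$ be the smallest extension of $K$ over which all these monodromy groups are connected. The Mumford--Tate conjecture asserts that $\bG_\ell=\bM_{\Qq_\ell}$ for all $\ell$.

\begin{thm}\label{main1}
Let $K/\Qq$ be a finitely generated extension and $A/K$ an abelian variety. There is a number field $k_A\subset\ol K$ with the following properties.
\begin{enumerate}
\item[(a)] Let $k\subset\ol K$ be a number field and $\Omega$ a field with $k_\tm\subset\Omega\subset k_\ab$. Then $G_A(\Omega K)$ is topologically finitely generated if and only if $k_A\subset k$. If $k_A\not\subset k$, then an open subgroup of $G_A(\Omega K)$ maps onto $(\Zz/q)^\Nn$ for some prime $q$.
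\item[(b)] We have $E_A\subset k_A\subset K^\conn$. If the Mumford--Tate conjecture holds for $A$, then $k_A=E_A$.
\item[(c)] Let $k$ be a number field containing $k_A$. Then $G_A(k_\ab K)$ has an open subgroup that is topologically generated by two elements. It is finitely presented as a profinite group if and only if $\bG_\ell^\ssc(\Qq_\ell)\to\bG_\ell(\Qq_\ell)$ is injective for almost all $\ell$. If the Mumford--Tate conjecture holds for $A$, this means that $\bM^\der$ is simply connected.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
Let $\kappa$ be an algebraically closed, finite or local field of characteristic $p\ge0$. Let $K/\kappa$ be a finitely generated extension and $A/K$ an abelian variety. For $\ell\ne p$ let $\bS_\ell$ be the identity component of the Zariski closure of the image of $\Gal(\ol\kappa K)$ on the $\ell$-adic Tate module. Then $G_A(K)$ is finitely presented as a profinite group if and only if the semisimple group $\bS_\ell$ is simply connected for one, equivalently every, $\ell\ne p$.
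\end{thm}

\begin{rema}\upshape
The field $k_A$ is given by an explicit formula (Definition \ref{defk}). Only the last sentences of Theorem \ref{main1}(b) and (c) involve a conjecture. We do not prove $k_A=E_A$ for every $A$. Our argument gives this equality whenever $\pi_1(\bG_\ell)\to\pi_1(\bM)$ is injective for almost all $\ell$, for instance when almost all $\bG_\ell^\der$ are simply connected.
\end{rema}

\begin{rema}\upshape
A smallest field as in Theorem \ref{main1}(a) exists for the \'etale cohomology of every smooth projective variety (Theorem \ref{coh}). For the field $k^\dagger$ used in \cite{gp}, the exact criterion has an additional condition on the units of $k$ (Proposition \ref{dagger}).
\end{rema}

The roots of unity are an obvious obstruction to finite generation (cf. \cite[Remark 1.2]{gp}). Our first application decides when they are the only one.

\begin{coro}\label{cyc}
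Let $K/\Qq$ be finitely generated and $A/K$ a nonzero abelian variety. The group $\Gal(K_\tor(A)/\Qq_\ab K)$ is topologically finitely generated if and only if $k_A=\Qq$. This forces $E_A=\Qq$, and is equivalent to $E_A=\Qq$ if the Mumford--Tate conjecture holds for $A$. There are abelian fourfolds over number fields with $\End(A_{\ol K})=\Zz$ for which the group is not topologically finitely generated.
\end{coro}

Our second application concerns a theorem of Checcoli and Dill \cite[Theorem 1]{cd}, generalized in \cite[Corollary 1.5]{gp}. It places the Galois subextensions of $K_\tor(A)/K$ of bounded exponent in the maximal abelian extension of a finite extension of $K$. We identify the abelian extensions that are required.

\begin{coro}\label{exp}
Let $K/\Qq$ be finitely generated, $A/K$ an abelian variety and $k$ a number field.
\begin{enumerate}
\item[(a)] If $k_A\subset k$ and $e\in\Nn$, then there is a finite extension $K'/K$ such that $k_\tm K'$ contains every Galois subextension of $K_\tor(A)/K$ of exponent at most $e$.
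\item[(b)] If $K$ is a number field and $E_A\not\subset k$, then there are a finite extension $K'/K$ and an abelian subextension $F$ of $K'_\tor(A)/K'$ of finite exponent such that $k_\ab F/k_\ab K'$ is infinite.
\end{enumerate}
\end{coro}

We outline the proofs. For $A$ over a number field and large $\ell$, Serre and Wintenberger \cite{win2} determined the $\ell$-adic image up to a finite abelian quotient of order prime to $\ell$. Finite generation depends on these quotients exactly, and a description up to bounded index does not suffice. In Section \ref{sec:local} we compute the action of inertia at $\ell$ on them from the classes of the Hodge--Tate cocharacters in $\pi_1(\bG_\ell)$. The tool is the lifting theorem for crystalline representations of Wintenberger, Conrad and Patrikis. Class field theory then yields $k_A$. The reflex field appears because a minuscule cocharacter is determined up to conjugacy by its class in $\pi_1$. Finite presentation is decided by Schur multipliers, using a criterion of Lubotzky \cite{lub}.

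The use of tame inertia at $\ell$ to control abelian quotients goes back to Serre. The relevance of the Hodge class in $\pi_1$ for adelic images is due to Serre and Wintenberger \cite{win1}. Assuming the Mumford--Tate conjecture, Cadoret and Moonen \cite{cm} control the abelian part of the adelic image through Deligne's reciprocity law for Shimura varieties. The local computation given here replaces that law and requires no conjecture.

\begin{center}{\bf Notation}\end{center}
The letters $\ell$ and $q$ denote primes, and ``almost all'' means ``all but finitely many''. For profinite groups, generation and presentation are understood topologically. We write $d(G)$ for the least number of generators of $G$ and $G'$ for its closed commutator subgroup. When $\ell$ is given, $G^+$ is the closed subgroup generated by the $\ell$-Sylow subgroups. A finite extension of $K$ replaces $G_A(\Omega K)$ by an open subgroup, which affects none of the finiteness properties above.

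For a connected reductive group $\bG$ we write $\bG^\der$ for the derived group, $\bG^\ssc$ for its simply connected cover, and $\bG^\ab=\bG/\bG^\der$. The Galois module $\pi_1(\bG)$ is the cocharacter lattice of a maximal torus modulo the coroots. It is functorial in $\bG$, and its torsion subgroup $\pi_1(\bG^\der)$ has order at most $2^{\mathrm{rk}\,\bG}$. A cocharacter $\mu$ has a class $[\mu]\in\pi_1(\bG)$, which is invariant under conjugation.

\section{Tools from group theory}\label{sec:grp}
Following \cite{gp}, a closed subgroup $G$ of $\prod_\ell\GL_n(\Zz_\ell)$ satisfies \emph{condition (+)} if $\pr_\ell(G)=\pr_\ell(G)^+$ for almost all $\ell$.

\begin{prop}[{\cite[Proposition 2.12]{gp}}]\label{plus}
A closed subgroup of $\prod_\ell\GL_n(\Zz_\ell)$ satisfying condition (+) is finitely generated.
\end{prop}

For a profinite group $G$ let $r(G)$ be the supremum of $\dim H^2(G,W)/\dim W$, taken over all $q$ and all nonzero finite $\Ff_q[G]$-modules $W$. By d\'evissage it is enough to consider irreducible $W$.

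\begin{thm}[{Lubotzky \cite[Theorem 0.3]{lub}}]\label{lub}
A finitely generated profinite group $G$ is finitely presented if and only if $r(G)<\infty$.
\end{thm}

Since $\dim H^1(G,W)\le d(G)\dim W$, the Hochschild--Serre spectral sequence gives
\begin{equation}\label{subadd}
r(G)\le r(N)+r(G/N)+d(N)\,d(G/N)
\end{equation}
for a closed normal subgroup $N$. Thus finite presentation is preserved by extensions. It also passes to open subgroups and to quotients by finitely generated closed normal subgroups. We have $r\le1$ for procyclic groups, $r\le n^2$ for uniform pro-$\ell$ groups of dimension $n$ \cite{laz}, and $r\le18$ for finite simple groups \cite{gkkl}.

Let $\cP$ be the class of profinite groups having a finite subnormal series in which each factor is procyclic or a compact $\ell$-adic Lie group for some $\ell$. Finite groups are included. This class is closed under quotients, closed subgroups and extensions. Its members are finitely presented, and their cohomology groups with finite coefficients are finite, by \cite{laz} and Hochschild--Serre.

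\begin{rema}\label{sc}\upshape
Let $\cS$ be a simply connected semisimple group scheme over $\Zz_\ell$ of dimension at most $n$, with $\ell$ large in terms of $n$. The following facts are known.
\begin{enumerate}
\item[(a)] The kernel of $\cS(\Zz_\ell)\to\cS(\Ff_\ell)$ is uniform of dimension at most $n$. No proper closed subgroup of $\cS(\Zz_\ell)$ maps onto $\cS(\Ff_\ell)$ \cite[Theorem 1.3]{vas}.
\item[(b)] The group $\cS(\Ff_\ell)=\cS(\Ff_\ell)^+$ is perfect and has trivial Schur multiplier \cite{ste}. Its centre has order at most $2^n$, and the quotient by the centre is a product of at most $n$ simple groups of Lie type in characteristic $\ell$.
\end{enumerate}
For a non-abelian finite simple group $T$ one has $d(T^m)=2$ for $1\le m\le2\sqrt{|T|}$ \cite{mt}. So (a) and (b) show that $\cS(\Zz_\ell)$ is perfect and generated by two elements.
\end{rema}

\begin{defi}\label{sstype}
A product $H=\prod_\ell H_\ell$ is \emph{of semisimple type} if each $H_\ell$ is a compact $\ell$-adic Lie group with semisimple Lie algebra, and $H_\ell\cong\cS_\ell(\Zz_\ell)/Z_\ell$ for almost all $\ell$. Here the $\cS_\ell$ are simply connected semisimple group schemes over $\Zz_\ell$ of bounded dimension, and $Z_\ell$ is a subgroup of the group of $\Zz_\ell$-points of the centre of $\cS_\ell$.
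\end{defi}

To check the condition on Lie algebras, we shall use that a Zariski dense compact subgroup of a connected semisimple $\Qq_\ell$-group is open \cite[Corollary 7.9]{bor}.

\begin{prop}\label{two}
A group $H$ of semisimple type has an open subgroup generated by two elements.
\end{prop}

\begin{proof}
Let $L_0$ be a finite set of primes, containing $2$ and $3$, outside which $H_\ell\cong\cS_\ell(\Zz_\ell)/Z_\ell$ and Remark \ref{sc} applies. For $\ell\in L_0$ the Lie algebra of $H_\ell$ is generated by two elements $x,y$, because the generating pairs form a Zariski open set that is nonempty by \cite{kur}. For large $m$ the exponentials of $\ell^mx$ and $\ell^my$ generate an open pro-$\ell$ subgroup. Replace $H_\ell$ by this subgroup.

Now every factor has two generators, and no two factors have a common finite simple quotient \cite[Th\'eor\`eme 5]{ser}. Hence a closed subgroup of $H$ that maps onto every factor equals $H$ \cite[Lemme 2]{ser}. So $d(H)\le2$.
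\end{proof}

\begin{prop}\label{fp}
Let $G$ be a profinite group and $H=\prod_\ell H_\ell$ a closed subgroup of semisimple type. Assume that every $H_\ell$ is normal in $G$ and that $G/H\in\cP$. Then $G$ is finitely presented if and only if $Z_\ell=1$ for almost all $\ell$.
\end{prop}

\begin{proof}
Dividing $G$ by finitely many of the $H_\ell$ does not affect either condition. So we may assume that Remark \ref{sc} applies to every nontrivial factor. Then $d(H)\le2$ by the previous proof. The factors are perfect, so the K\"unneth formula and Remark \ref{sc} give
\begin{equation}\label{kun}
H^2(H,\Ff_q)=\bigoplus_\ell H^2(H_\ell,\Ff_q),\qquad H^2(H_\ell,\Ff_q)\cong\Hom(Z_\ell,\Ff_q)\ \text{ for }\ell\ne q.
\end{equation}

Suppose that almost all $Z_\ell$ are trivial. We may assume that all of them are. By \eqref{subadd} and Remark \ref{sc} there is a constant $c$ with $r(H_\ell)\le c$ for all $\ell$. Then \eqref{kun} gives $\dim H^2(H,\Ff_q)\le c$. If $W$ is a nontrivial irreducible module, then some $H_\ell$ acts nontrivially on it, so $W^{H_\ell}=0$. The spectral sequence for $H_\ell\subset H$ gives
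\[
\dim H^2(H,W)\le\dim H^2(H_\ell,W)+\dim H^1\bigl(H/H_\ell,H^1(H_\ell,W)\bigr)\le(c+4)\dim W.
\]
By Theorem \ref{lub} the group $H$ is finitely presented, and hence so is $G$.

Suppose that infinitely many $Z_\ell$ are nontrivial. Their orders are bounded, so one prime $q$ divides infinitely many of them. The summands in \eqref{kun} are $G/H$-modules of bounded order, and $G/H$ is finitely generated. After passing to an open subgroup of $G$ containing $H$, we may therefore assume that $G/H$ acts trivially on all of them. As $H^1(H,\Ff_q)=0$, there is an exact sequence
\[
H^2(G,\Ff_q)\to H^2(H,\Ff_q)\to H^3(G/H,\Ff_q).
\]
The middle term is infinite and the last is finite. Thus $r(G)=\infty$, and $G$ is not finitely presented.
\end{proof}

\section{Constant fields for representations on cohomology}\label{sec:coh}
In this section $K$ is finitely generated over $\Qq$ and $X/K$ is a smooth projective variety. Fix $i$ and $j$. For an algebraic extension $\Omega/K$ let $G(\Omega)$ be the image of $\Gal(\Omega)$ acting on $\prod_\ell H^i(X_{\ol K},\Qq_\ell(j))$. It follows from \cite[Theorem 3.7]{gp} that there is a number field $k_0$ such that $G(L_\ab K)$ is finitely generated for every finite Galois extension $L/\Qq$ containing $k_0$.

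\begin{thm}\label{coh}
There is a number field $k_X\subset\ol K$ such that, for every number field $k\subset\ol K$, the group $G(k_\ab K)$ is finitely generated if and only if $k_X\subset k$.
\end{thm}

\begin{proof}
Call $k$ admissible if $G(k_\ab K)$ is finitely generated. Admissible fields exist. It suffices to show that they are stable under finite extensions and under intersections, since then an admissible field of least degree has the required property.

Let $L/\Qq$ be a finite Galois extension containing $k_0$, $K\cap\ol\Qq$ and the number fields in question. Put $B=\Gal(L_\ab/L)=\Gal(L_\ab K/LK)$, and let $\theta\colon B\to G(LK)/G(L_\ab K)$ be the natural map. Since $G(L_\ab K)$ is finitely generated, a subfield $k\subset L$ is admissible if and only if $\theta(B_k)$ is finitely generated, where $B_k=\Gal(L_\ab/k_\ab L)$.

Put $\Gamma=\Gal(L_\ab/k)$, so that $B_k=B\cap\Gamma'$, and let
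\[
I_k=\sum_{h\in\Gal(L/k)}(h-1)B\subset B_k .
\]
The group $\Gamma/I_k$ has a central subgroup of finite index, so its commutator subgroup is finite by Schur's theorem. Hence $I_k$ is open in $B_k$. Thus $k$ is admissible if and only if $\theta(I_k)$ is finitely generated.

Now $I_k$ decreases when $k$ grows, and the identity $gh-1=(g-1)h+(h-1)$ shows that $I_{k_1\cap k_2}=I_{k_1}+I_{k_2}$. Closed subgroups and finite sums of finitely generated subgroups of an abelian profinite group are finitely generated. Both stability properties follow.
\end{proof}

\section{Inertia in crystalline representations}\label{sec:local}
Fix $\ell$ and let $\phi$ be the arithmetic Frobenius. For a finitely generated abelian group $Y$ with a continuous unramified action of $\Gal(\Qq_\ell)$ put
\[
Y\la=Y/(\ell\phi-1)Y.
\]
This is a finite group of order prime to $\ell$, and $Y\mapsto Y\la$ is right exact. Fix an isomorphism $\ol\Ff_\ell^\times\cong\Zz_{(\ell)}/\Zz$. For a torus $\cT/\Zz_\ell$ with cocharacter lattice $Y$, apply the snake lemma to $\ell\phi-1$ acting on
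$0\to Y\to Y\otimes\Zz_{(\ell)}\to\cT(\ol\Ff_\ell)\to0$.
This gives a functorial isomorphism $\cT(\Ff_\ell)\cong Y\la$.

Let $\cG$ be a reductive group scheme over $\Zz_\ell$ with generic fibre $\bG$, and assume $\ell\ge5$. Choose a central extension
\[
1\to\cZ\to\tilde\cG\to\cG\to1
\]
such that $\cZ$ is a torus whose cocharacter lattice is a permutation module, and $\tilde\cG^\der=\cG^\ssc$. To construct it, let $\mathcal R$ be the maximal central torus of $\cG$. Embed the kernel $\nu$ of $\cG^\ssc\times\mathcal R\to\cG$ in such a torus $\cZ$, and take $\tilde\cG=(\cG^\ssc\times\mathcal R\times\cZ)/\nu$.

Put $\cD=\tilde\cG^\ab$. There is an exact sequence
\begin{equation}\label{zext}
0\to X_*(\cZ)\to X_*(\cD)\to\pi_1(\bG)\to0.
\end{equation}
By Lang's theorem $\tilde\cG(\Ff_\ell)$ maps onto $\cG(\Ff_\ell)$ and onto $\cD(\Ff_\ell)$. So the cokernel of $\cG^\ssc(\Ff_\ell)\to\cG(\Ff_\ell)$ is the cokernel of $\cZ(\Ff_\ell)\to\cD(\Ff_\ell)$, which is $\pi_1(\bG)\la$. Composing with reduction, we obtain a surjection
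\[
\beta\colon\cG(\Zz_\ell)\to\pi_1(\bG)\la .
\]
Its kernel is $\cG(\Zz_\ell)^+$, because $\cG^\ssc(\Ff_\ell)$ is generated by its $\ell$-Sylow subgroups.

Let $F/\Qq_\ell$ be finite and put $\Sigma_F=\Hom(F,\ol\Qq_\ell)$. We normalize reciprocity maps so that uniformizers go to geometric Frobenius elements, and we give the cyclotomic character Hodge--Tate weight $1$. Let $\bH$ be a connected reductive group. A crystalline representation $\rho\colon\Gal(F)\to\bH(\ol\Qq_\ell)$ has a Hodge--Tate cocharacter $\mu_\tau$ for each $\tau\in\Sigma_F$. It is defined up to conjugacy and is functorial in $\bH$.

\begin{thm}\label{cris}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(cf. \cite[Appendix B]{con})} If $\bH$ is a torus and $\rho$ is crystalline, then $\rho(\rec(u))=\prod_\tau\mu_\tau(\tau u)$ for $u\in\cO_F^\times$. Every family $(\mu_\tau)$ of cocharacters of $\bH$ arises from a crystalline representation.
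\item[(b)] \textup{(Wintenberger \cite{win1}, Conrad \cite{con}, Patrikis \cite[\S3.2]{pat})} If $\tilde\bH\to\bH$ is surjective with kernel a central torus, then every crystalline representation into $\bH(\ol\Qq_\ell)$ lifts to a crystalline representation into $\tilde\bH(\ol\Qq_\ell)$.
\end{enumerate}
\end{thm}

If $F$ is unramified, then the torus $\mathrm{Res}_{\cO_F/\Zz_\ell}\Gg_m$ has cocharacter lattice $\Zz[\Sigma_F]$. Hence $(\cO_F/\ell)^\times=\Zz[\Sigma_F]\la$.

\begin{prop}\label{local}
Let $F/\Qq_\ell$ be finite and unramified, and let $\rho\colon\Gal(F)\to\cG(\Zz_\ell)$ be crystalline. Define $m\colon\Zz[\Sigma_F]\to\pi_1(\bG)$ by $m(\tau)=[\mu_\tau]$. Then
\[
(\beta\circ\rho)(\rec(u))=m\la(u\bmod\ell)\qquad\text{for all }u\in\cO_F^\times .
\]
\end{prop}

\begin{proof}
The map $m$ is $\Gal(\Qq_\ell)$-equivariant, because $\rho$ is defined over $\Qq_\ell$. As $X_*(\cZ)$ is a permutation module, $H^1(F,X_*(\cZ))=0$. So by \eqref{zext} the map $m$ lifts to an equivariant map $\tilde m\colon\Zz[\Sigma_F]\to X_*(\cD)$. Let $f\colon\mathrm{Res}_{\cO_F/\Zz_\ell}\Gg_m\to\cD$ be the corresponding homomorphism of tori over $\Zz_\ell$.

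Choose a crystalline lift $\tilde\rho\colon\Gal(F)\to\tilde\cG(\ol\Qq_\ell)$ of $\rho$, and let $\delta$ be its projection to $\cD$. The Hodge--Tate cocharacter of $\delta$ at $\tau$ lifts $m(\tau)$. After twisting $\tilde\rho$ by a crystalline character with values in $\cZ(\ol\Qq_\ell)$, we may assume that it equals $\tilde m(\tau)$ for every $\tau$. Then
\[
\delta(\rec(u))=f(u)\in\cD(\Zz_\ell)\qquad\text{for all }u\in\cO_F^\times.
\]

We claim that $\tilde\rho$ maps the inertia group $I$ into $\tilde\cG(\Zz_\ell)$. For $\gamma\in\Gal(\Qq_\ell)$ the conjugate ${}^\gamma\tilde\rho$ is another crystalline lift of $\rho$. Since $\tilde\cG\times_\cG\tilde\cG\cong\tilde\cG\times\cZ$, we have ${}^\gamma\tilde\rho=z\tilde\rho$ for a crystalline character $z$ with values in $\cZ(\ol\Qq_\ell)$. As ${}^\gamma\delta=\delta$ on $I$, the group $z(I)$ lies in the finite kernel of $\cZ\to\cD$. By Theorem \ref{cris}(a), a crystalline character with finite image on $I$ is unramified. Hence $\tilde\rho(I)\subset\tilde\cG(\Qq_\ell)$.

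The preimage of $\cG(\Zz_\ell)$ in $\tilde\cG(\Qq_\ell)$ is $\cZ(\Qq_\ell)\tilde\cG(\Zz_\ell)$. Its quotient by $\tilde\cG(\Zz_\ell)$ is $\cZ(\Qq_\ell)/\cZ(\Zz_\ell)$, which is discrete and torsion free. Since $I$ is compact, the claim follows.

Let $x\in I$ have image $\rec(u)$ in $\Gal(F_\ab/F)$. Then $\tilde\rho(x)\in\tilde\cG(\Zz_\ell)$ lifts $\rho(x)$ and projects to $f(u)$. By the definition of $\beta$, the element $\beta(\rho(x))$ is the image in $\pi_1(\bG)\la$ of $f(u)\bmod\ell=\tilde m\la(u\bmod\ell)$.
\end{proof}

\section{Application to torsion fields in characteristic zero}\label{sec:av}
Let $A/K$ be an abelian variety of dimension $g$, and let $\rho_\ell$ be the representation of $\Gal(K)$ on its Tate module $T_\ell$. We regard $G_A(\Omega)$ as the image of $\Gal(\Omega)$ under $\rho=\prod_\ell\rho_\ell$. Let $\cG_\ell$ be the Zariski closure of $\bG_\ell$ in $\GL_{T_\ell}$. Until Lemma \ref{spec} we assume that $K$ is a number field. We need the following results.

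\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Faltings \cite{fal}, Deligne \cite{del})} The group $\bG_\ell$ is reductive, its commutant is $\End(A_{\ol K})\otimes\Qq_\ell$, and $\bG_\ell\subset\bM_{\Qq_\ell}$.
\item[(b)] \textup{(Serre, Wintenberger \cite{win2}; see also \cite[Theorem 1.2]{zyw})} For almost all $\ell$ the group scheme $\cG_\ell$ is reductive. The index of $\rho_\ell(\Gal(K^\conn))$ in $\cG_\ell(\Zz_\ell)$ is bounded independently of $\ell$.
\item[(c)] \textup{(Serre \cite{ser})} There is a finite extension $K'/K$ with $G_A(K')=\prod_\ell\rho_\ell(\Gal(K'))$.
\end{enumerate}
\end{thm}

Let $\sigma\colon\ol\Qq\to\ol\Qq_\ell$ be an embedding. The Hodge--Tate decomposition for $A\otimes_\sigma\ol\Qq_\ell$ defines a cocharacter $\mu_\sigma$ of $\bG_\ell$ over $\Cc_\ell$. Its conjugacy class depends only on the restriction of $\sigma$ to $K^\conn$. If $\cG_\ell$ is reductive, we put
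\[
C_\ell=\pi_1(\bG_\ell)\la
\]
and write $e_\ell(\sigma)\in C_\ell$ for the image of $[\mu_\sigma]$.

\begin{defi}\label{defk}
The field $k_A$ is the fixed field of the group of those $h\in\Gal(\Qq)$ such that, for almost all $\ell$, one has $e_\ell(\sigma h)=e_\ell(\sigma)$ for all $\sigma$. For a number field $k$, let $D_\ell(k)\subset C_\ell$ be the subgroup generated by all $e_\ell(\sigma h)-e_\ell(\sigma)$ with $h\in\Gal(k)$.
\end{defi}

The group in this definition contains $\Gal(K^\conn)$, so $k_A\subset K^\conn$. The field $k_A$ is unchanged by finite extensions of $K$. Since $e_\ell(\sigma h)$ depends only on the coset $h\Gal(K^\conn)$, we have
\begin{equation}\label{crit}
k_A\subset k\iff D_\ell(k)=0\text{ for almost all }\ell .
\end{equation}

Let $c$ be the conjugacy class of the Hodge cocharacter, viewed as a class of cocharacters of $\bM_{\ol\Qq}$. The following comparison is well known.

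\begin{lemm}\label{compare}
As a cocharacter of $\bM$, the Hodge--Tate cocharacter $\mu_\sigma$ lies in the class $\sigma(c)$.
\end{lemm}

\begin{proof}
The group $\bM$ is the stabilizer of a family of Hodge tensors on $V=H_1(A(\Cc),\Qq)$ and $\Qq(1)$. These tensors are absolute Hodge \cite{del}, so their de Rham components are defined over $\ol\Qq$. Hence there is a tensor-preserving isomorphism $V\otimes\ol\Qq\cong H_1^{\mathrm{dR}}(A_{\ol\Qq})$. Any two differ by an element of $\bM$, also after extension of scalars. So the Hodge filtration is split by a cocharacter in $c$.

By the theorem of Blasius and Wintenberger \cite[Theorem 0.3]{bla}, the $\ell$-adic de Rham comparison for $A\otimes_\sigma\ol\Qq_\ell$ preserves the tensors. Passing to associated graded spaces identifies the Hodge--Tate grading with the Hodge grading, compatibly with the tensors. This proves the lemma.
\end{proof}

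\begin{lemm}\label{reflex}
Let $k$ be a number field.
\begin{enumerate}
\item[(a)] If $E_A\not\subset k$, then there is a prime power $n$ such that $D_\ell(k)\not\subset nC_\ell$ for infinitely many $\ell$.
\item[(b)] If $E_A\subset k$, then the elements $[\mu_{\sigma h}]-[\mu_\sigma]$ with $h\in\Gal(k)$ lie in the kernel of $\pi_1(\bG_\ell)\to\pi_1(\bM)$. This kernel has order at most $4^g$.
\item[(c)] If $k_A\not\subset k$, then some prime $q$ divides $|D_\ell(k)|$ for infinitely many $\ell$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Choose $h\in\Gal(k)$ with $hc\ne c$. The Hodge cocharacter has weights $0$ and $1$ on $V$, so it is minuscule. Distinct conjugacy classes of minuscule cocharacters have distinct images in $\pi_1(\bM)$. Indeed, for an adjoint group the dominant minuscule coweights, including zero, represent the coweights modulo the coroots bijectively; and a cocharacter is determined by its images in the adjoint group and in $\bM^\ab$. So $y=[hc]-[c]$ is nonzero. Choose a prime power $n$ with $y\notin n\pi_1(\bM)$.

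There are infinitely many $\ell\equiv1\pmod n$ for which $\cG_\ell$ is reductive and $\Gal(\Qq_\ell)$ acts trivially on $\pi_1(\bM)$. For such $\ell$ the inclusion $\bG_\ell\subset\bM_{\Qq_\ell}$ induces a map $C_\ell/nC_\ell\to\pi_1(\bM_{\ol\Qq_\ell})\otimes\Zz/n$. By Lemma \ref{compare} it sends $e_\ell(\sigma h)-e_\ell(\sigma)$ to the class of $\sigma(y)$, which is nonzero.

(b) The first assertion follows from Lemma \ref{compare}. By Theorem \ref{known}(a) the centre of $\bG_\ell$ lies in $\End(A_{\ol K})\otimes\Qq_\ell$, hence in the centre of $\bM_{\Qq_\ell}$. After tensoring with $\Qq$, the fundamental group of a reductive group is the cocharacter space of its connected centre. So the kernel is torsion, and it has order at most $2^{2g}$.

(c) If $E_A\not\subset k$, take the prime dividing $n$ in (a). If $E_A\subset k$, then $|D_\ell(k)|\le4^g$ by (b), and infinitely many $D_\ell(k)$ are nonzero by \eqref{crit}.
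\end{proof}

\begin{coro}\label{Ek}
We have $E_A\subset k_A$. Equality holds if $\pi_1(\bG_\ell)\to\pi_1(\bM)$ is injective for almost all $\ell$.
\end{coro}

\begin{proof}
Combine \eqref{crit} with Lemma \ref{reflex}(a) for $k=k_A$, and with Lemma \ref{reflex}(b) for $k=E_A$.
\end{proof}

We next recall some class field theory. For a number field $k$ put $U_k=\prod_\ell U_{k,\ell}$, where $U_{k,\ell}=(\cO_k\otimes\Zz_\ell)^\times$. Let $P_k=\prod_\ell P_{k,\ell}$ be the subgroup of principal units. Let $\cO_{k,+}^\times$ be the group of totally positive units and $\cE_k$ its closure in $U_k$. The reciprocity map $\rec_k\colon U_k\to\Gal(k_\ab/k)$ has open image and kernel $\cE_k$. The fixed field of $\rec_k(P_k)$ is $k_\tm$.

\begin{lemm}\label{cft}
Let $k\subset K$, and let $N\colon U_K\to U_k$ be the norm. Let $P\subset U_k$ be a closed subgroup and $\Omega\subset k_\ab$ the fixed field of $\rec_k(P)$. Then $\rec_K(N^{-1}(P))$ is an open subgroup of $\Gal(K_\ab/\Omega K)$.
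\end{lemm}

\begin{proof}
The element $\rec_K(u)$ fixes $\Omega$ if and only if $Nu\in P\cE_k$. So $\rec_K(N^{-1}(P\cE_k))$ is an open subgroup of $\Gal(K_\ab/\Omega K)$. The group $N(\cE_K)$ contains all $[K:k]$-th powers of elements of $\cE_k$, so it has finite index in $\cE_k$. Hence $N^{-1}(P)\cE_K$ has finite index in $N^{-1}(P\cE_k)$. Finally, $\rec_K$ is trivial on $\cE_K$.
\end{proof}

Fix a number field $k$. After a finite extension of $K$ we may assume that $k\subset K=K^\conn$, that $A$ is semistable, and that
\[
G:=G_A(K)=\prod_\ell\Gamma_\ell,\qquad\text{where }\Gamma_\ell=\rho_\ell(\Gal(K)).
\]
Choose a finite set $L_0$ of primes such that every $\ell\notin L_0$ has the following properties:
\begin{itemize}
\item $\ell$ is unramified in $K$, and $A$ has good reduction above $\ell$;
\item $\cG_\ell$ is reductive, and Remark \ref{sc} applies to $\cS_\ell=\cG_\ell^\ssc$;
\item $\ell$ exceeds $4^g$ and the index of $\Gamma_\ell$ in $\cG_\ell(\Zz_\ell)$.
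\end{itemize}
For such $\ell$ let $\beta_\ell\colon\cG_\ell(\Zz_\ell)\to C_\ell$ be the map of Section \ref{sec:local}. A pro-$\ell$ group acts trivially on a set with fewer than $\ell$ elements, so $\ker\beta_\ell=\cG_\ell(\Zz_\ell)^+\subset\Gamma_\ell$. Put
\[
\chi_\ell=\beta_\ell\circ\rho_\ell,\qquad \chi=(\chi_\ell)_\ell\colon\Gal(K)\to\prod_{\ell\notin L_0}C_\ell .
\]

\begin{lemm}\label{abel}
For an abelian extension $\Omega/K$, the group $G_A(\Omega)$ is finitely generated if and only if $\chi(\Gal(\Omega))$ is.
\end{lemm}

\begin{proof}
Let $J$ be the kernel of $G_A(\Omega)\to\chi(\Gal(\Omega))$. It contains $G'$, so $\Gamma_\ell'\subset\pr_\ell(J)\subset\cG_\ell(\Zz_\ell)^+$ for $\ell\notin L_0$. The group $\cG_\ell(\Ff_\ell)^+$ is perfect, so $\pr_\ell(J)$ maps onto it, with pro-$\ell$ kernel. Thus $J$ satisfies condition (+) and is finitely generated by Proposition \ref{plus}.
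\end{proof}

For $\ell\notin L_0$ the assignment $\sigma|_K\mapsto e_\ell(\sigma)$ induces a homomorphism
\[
m_\ell\colon(\cO_K/\ell)^\times=\Zz[\Hom(K,\ol\Qq_\ell)]\la\to C_\ell .
\]
At a finite place not above $\ell$, inertia acts unipotently on $T_\ell$, by semistability. Its image is then pro-$\ell$, so $\chi_\ell$ is unramified there. At the places above $\ell$ the representation $\rho_\ell$ is crystalline. Proposition \ref{local} therefore gives
\begin{equation}\label{formula}
\chi_\ell(\rec_K(u))=m_\ell(u_\ell\bmod\ell)\qquad\text{for all }u=(u_\ell)_\ell\in U_K .
\end{equation}

\begin{prop}\label{image}
If $k_\tm\subset\Omega\subset k_\ab$, then $\prod_{\ell\notin L_0}D_\ell(k)$ is an open subgroup of $\chi(\Gal(\Omega K))$. Consequently Theorem \ref{main1}(a) holds for number fields $K$.
\end{prop}

\begin{proof}
For $\ell\notin L_0$, the kernel of the norm map from $\mathrm{Res}_{\cO_K/\Zz}\Gg_m$ to $\mathrm{Res}_{\cO_k/\Zz}\Gg_m$ over $\Zz_\ell$ is a torus $\cT$. Its cocharacter lattice is generated by the differences of embeddings $K\to\ol\Qq_\ell$ that agree on $k$. Hence $m_\ell(\cT(\Ff_\ell))=D_\ell(k)$.

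Let $P$ be $1$ or $P_k$. Then $N^{-1}(P)$ is a product over all $\ell$. For $\ell\notin L_0$ its factor at $\ell$ reduces onto $\cT(\Ff_\ell)$, since $\cT$ is smooth. By \eqref{formula},
\[
\chi(\rec_K(N^{-1}(P)))=\prod_{\ell\notin L_0}D_\ell(k).
\]
Lemma \ref{cft} now proves the first assertion for $\Omega=k_\ab$ and $\Omega=k_\tm$, and hence for every field in between.

If $k_A\subset k$, the product is finite by \eqref{crit}, and Lemma \ref{abel} shows that $G_A(\Omega K)$ is finitely generated. If $k_A\not\subset k$, the product maps onto $(\Zz/q)^\Nn$ by Lemma \ref{reflex}(c). Its preimage in $G_A(\Omega K)$ is the required open subgroup.
\end{proof}

\begin{prop}\label{struct}
The group $G'=\prod_\ell\Gamma_\ell'$ is of semisimple type, with $Z_\ell=\ker(\bG_\ell^\ssc(\Qq_\ell)\to\bG_\ell(\Qq_\ell))$. If $k_A\subset k$, then $G'$ is open in $G_A(k_\ab K)$. Consequently Theorem \ref{main1}(c) holds for number fields $K$.
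\end{prop}

\begin{proof}
The group $\Gamma_\ell'$ is Zariski dense in $\bG_\ell^\der$. So it is open in $\Delta_\ell=\Gamma_\ell\cap\bG_\ell^\der(\Qq_\ell)$, and its Lie algebra is semisimple.

Let $\ell\notin L_0$. The isogeny $\cS_\ell\to\cG_\ell^\der$ is \'etale, so by Hensel's lemma the image of $\cS_\ell(\Zz_\ell)$ is $\Delta_\ell\cap\ker\beta_\ell$. This group is perfect, lies in $\Gamma_\ell$ and contains $\Gamma_\ell'$. Therefore
\begin{equation}\label{comm}
\Gamma_\ell'=\Delta_\ell\cap\ker\beta_\ell\cong\cS_\ell(\Zz_\ell)/Z_\ell .
\end{equation}
This proves the first assertion.

Assume $k_A\subset k$. The group $G_A(k_\ab K)$ contains $G'$. By Lemma \ref{cft} it suffices to show that $\rec_K(\ker N)$ has finite image in $G/G'=\prod_\ell\Gamma_\ell/\Gamma_\ell'$. For an arbitrary $\ell$, let $\delta_\ell$ be the projection of $\rho_\ell$ to the torus $\bG_\ell^\ab$. It is unramified at the finite places not above $\ell$. At the places above $\ell$ it is semistable, and hence crystalline because it takes values in a torus. By Theorem \ref{cris}(a),
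\[
\delta_\ell(\rec_K(u))=\prod_{\sigma\colon K\to\ol\Qq_\ell}\mu_\sigma^\ab(\sigma u_\ell),
\]
where $\mu_\sigma^\ab$ is the projection of $\mu_\sigma$ to $\bG_\ell^\ab$.

We have $E_A\subset k$ by Corollary \ref{Ek}, and $X_*(\bG_\ell^\ab)$ is torsion free. So Lemma \ref{reflex}(b) shows that $\mu_\sigma^\ab$ depends only on $\sigma|_k$. Thus $\delta_\ell$ is trivial on $\rec_K(\ker N)$, and the image of this group in $\Gamma_\ell/\Gamma_\ell'$ lies in the finite group $\Delta_\ell/\Gamma_\ell'$. For almost all $\ell$ we also have $\chi_\ell(\rec_K(\ker N))=D_\ell(k)=0$, and then the image is trivial by \eqref{comm}. Hence $G'$ is open in $G_A(k_\ab K)$.

Propositions \ref{two} and \ref{fp} now give the unconditional assertions of Theorem \ref{main1}(c). If the Mumford--Tate conjecture holds, then $Z_\ell=\nu(\Qq_\ell)$ with $\nu=\ker(\bM^\ssc\to\bM)$. If $\nu\neq1$, then $\nu(\Qq_\ell)\ne1$ for the infinitely many $\ell$ that split completely in the field of definition of the points of $\nu$. This gives the last assertion.
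\end{proof}

We can also say exactly which fields $k$ satisfy the conclusion of \cite[Theorem 1.1(d)]{gp}. If $k_A\subset k$, then for almost all $\ell$ the assignment $\sigma|_k\mapsto e_\ell(\sigma)$ induces a map $\psi_\ell\colon(\cO_k/\ell)^\times\to C_\ell$, and $m_\ell=\psi_\ell\circ N$.

\begin{prop}\label{dagger}
The group $G_A(k^\dagger K)$ is finitely generated if and only if $k_A\subset k$ and $\psi_\ell(\cO_{k,+}^\times)=0$ for almost all $\ell$.
\end{prop}

\begin{proof}
If $G_A(k^\dagger K)$ is finitely generated, then so is the closed subgroup $\chi(\Gal(k_\tm K))$ of its abelian quotient $\chi(\Gal(k^\dagger K))$. Hence $k_A\subset k$ by Lemma \ref{abel} and Proposition \ref{image}.

Assume $k_A\subset k$, and enlarge $L_0$ so that $\psi_\ell$ is defined for all $\ell\notin L_0$. Let $\Omega_\ell$ be the maximal abelian extension of $k$ unramified outside $\ell\infty$. For $x\in U_k$, the image of $\rec_k(x)$ in $\Gal(\Omega_\ell/k)$ lies in the $\ell$-Sylow subgroup if and only if $x_\ell\in P_{k,\ell}\cO_{k,+}^\times$. So $\rec_k(x)$ fixes $k^\dagger$ if and only if $x$ lies in $P=\prod_\ell P_{k,\ell}\cO_{k,+}^\times$. In particular the fixed field of $\rec_k(P)$ is a finite extension of $k^\dagger$.

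The norm $(\cO_K/\ell)^\times\to(\cO_k/\ell)^\times$ is onto for $\ell\notin L_0$. By Lemma \ref{cft} and \eqref{formula}, the product $\prod_{\ell\notin L_0}\psi_\ell(\cO_{k,+}^\times)$ is therefore open in $\chi(\Gal(k^\dagger K))$. Moreover \eqref{formula} shows that $m_\ell$ is trivial on $\cO_{K,+}^\times$. So every factor is a quotient of the finite group $\cO_{k,+}^\times/N(\cO_{K,+}^\times)$. Such a product is finitely generated if and only if almost all its factors vanish. Now apply Lemma \ref{abel}.
\end{proof}

\begin{rema}\upshape
The condition on units holds for $k=K$ when $K=K^\conn$ and $A$ is semistable, by \eqref{formula}. It fails for an elliptic curve with complex multiplication by $k=k_A$: here $\psi_\ell$ is an isomorphism, and $-1\in\cO_{k,+}^\times$. So $k_\tm$ cannot be replaced by $k^\dagger$ in Theorem \ref{main1}(a).
\end{rema}

From now on $K$ is any finitely generated extension of $\Qq$. Put $F=K\cap\ol\Qq$. Extend $A$ to an abelian scheme over a smooth geometrically connected $F$-variety $S$ with function field $K$. Then $\rho$ factors through $\pi_1(S)$.

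By Hilbert irreducibility there is a point $s\in S(\ol\Qq)$ at which the $\ell$-adic Galois image is open in $\rho_\ell(\pi_1(S))$ for one prime $\ell$. By Cadoret's theorem \cite{cad}, the fibre $B$ at such a point has the property that $G_B(F(s))$ is open in $G_A(K)$. In particular $A$ and $B$ have the same groups $\bG_\ell$. We also use the theorem of Katz and Lang \cite[Theorem 1]{kl}: for a smooth geometrically connected variety over a number field, the geometric fundamental group has finite image in the abelianized fundamental group.

\begin{lemm}\label{spec}\leavevmode
\begin{enumerate}
\item[(a)] If $k$ is a number field and $k\subset\Omega\subset k_\ab$, then $G_B(\Omega F(s))$ is open in $G_A(\Omega K)$.
\item[(b)] The varieties $A$ and $B$ have the same Mumford--Tate group and the same reflex field.
\item[(c)] If $K=K^\conn$, then $G_A(F_\ab K)$ is finitely generated.
\end{enumerate}
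\end{lemm}

\begin{proof}
(a) Put $F'=kF(s)$ and $G_1=G_B(F')$. Let $S'\to S_{F'}$ be the connected finite \'etale cover defined by $\rho^{-1}(G_1)$. It has an $F'$-point over $s$, so it is geometrically connected, and $\rho(\pi_1(S'))=G_1$. The group
\[
\rho(\pi_1(S'_{\Omega F'}))=\rho(\pi_1(S'_{\ol\Qq}))\cdot G_B(\Omega F')
\]
is open in $G_A(\Omega K)$. The second factor contains $G_1'$, since $\Omega F'/F'$ is abelian. The first factor has finite image in $G_1/G_1'$ by Katz--Lang. This proves (a).

(b) Both $A_\Cc$ and $B_\Cc$ are fibres over the connected manifold $S(\Cc)$. By \cite{del} their Mumford--Tate groups contain $\bG_\ell$ after extension to $\Qq_\ell$. So they contain a subgroup of finite index of the topological monodromy group. By the theorem of the fixed part, the Hodge tensors of either fibre remain Hodge on every fibre. Thus parallel transport identifies the two Mumford--Tate groups. The Hodge cocharacter varies continuously in this group, so its conjugacy class is constant.

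(c) The group $G_A(K)'$ is open in $G_A(F_\ab K)$ by Katz--Lang. For almost all $\ell$, Theorem \ref{known}(b) for $B$ gives $\cG_\ell(\Zz_\ell)^+\subset\rho_\ell(\Gal(K))\subset\cG_\ell(\Zz_\ell)$. As in Lemma \ref{abel}, the group $G_A(K)'$ then satisfies condition (+). Apply Proposition \ref{plus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $k_A=k_B$. Parts (a) and (c) follow from Propositions \ref{image} and \ref{struct} for $B$, together with Lemma \ref{spec}(a) and (b). Part (a) characterizes $k_A$, so it does not depend on $s$ and is unchanged by finite extensions of $K$. The assertions about $E_A$ follow from Corollary \ref{Ek} and Lemma \ref{spec}(b). Finally, Lemma \ref{spec}(c) over $K^\conn$ and part (a) give $k_A\subset K^\conn$.
\end{proof}

By Lemma \ref{spec}(a), Proposition \ref{dagger} also extends to finitely generated $K$, with the maps $\psi_\ell$ of $B$.

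\begin{proof}[Proof of Corollary \ref{cyc}]
The Weil pairing shows that $\Qq_\ab\subset K_\tor(A)$. So the first assertions are the case $k=\Qq$ of Theorem \ref{main1}.

Let $A$ be the generic fibre of one of Mumford's families of abelian fourfolds \cite[\S4]{mum}. Then $\End(A_{\ol K})=\Zz$. The adjoint group of $\bM$ is the Weil restriction of a form of $\mathrm{PGL}_2$ from a totally real cubic field, and the Hodge cocharacter is nontrivial on exactly one of its three geometric factors. Hence $E_A$ contains a cubic field, and $k_A\ne\Qq$. A specialization $B$ as above is an example over a number field.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exp}]
(a) By \cite[Proposition 4.4]{gp}, which rests on Zelmanov's theorem on periodic compact groups, it is enough that $G_A(k_\tm K)$ be finitely generated. This is Theorem \ref{main1}(a).

(b) Let $K'$ be the finite extension of $K$ over which $\chi$ was constructed, and take $n$ from Lemma \ref{reflex}(a). Let $F/K'$ be the extension cut out by the composite of $\chi$ with the projection to $\prod_{\ell\notin L_0} C_\ell/nC_\ell$. It lies in $K'_\tor(A)$ and is abelian of exponent dividing $n$. By Proposition \ref{image}, the group $\Gal(k_\ab F/k_\ab K')$ contains the image of $\prod_{\ell\notin L_0}D_\ell(k)$, which is infinite.
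\end{proof}

\section{Application to finite presentation in arbitrary characteristic}\label{sec:fp}
Let $\kappa$, $K$ and $A$ be as in Theorem \ref{main2}. For $\Omega/K$ let $G_A^*(\Omega)$ be the projection of $G_A(\Omega)$ to the Tate modules with $\ell\ne p$. The kernel of this projection is a compact $p$-adic Lie group, trivial if $p=0$. So $G_A(K)$ is finitely presented if and only if $G_A^*(K)$ is. Put $H=G_A^*(\ol\kappa K)$ and $H_\ell=\pr_\ell(H)$.

\begin{lemm}\label{indep}
There are a number field $F$ and a connected split semisimple $F$-group $\bS$ such that $\bS_\ell\otimes F_\lambda\cong\bS\otimes F_\lambda$ for all $\ell\ne p$ and all places $\lambda\mid\ell$ of $F$.
\end{lemm}

\begin{proof}
If $p=0$, we may descend to a field of definition embedded in $\Cc$. The identity component of the Zariski closure of the topological monodromy group is a semisimple $\Qq$-group, by Deligne's theorem, and its extension to $\Qq_\ell$ is $\bS_\ell$. Take for $F$ a splitting field.

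If $p>0$, then Bertini's theorem and specialization of the tame fundamental group reduce us, without changing the $\bS_\ell$, to an abelian scheme over a curve over a finite field \cite[\S4.2]{cht}. The restriction to large $\ell$ made there serves to avoid torsion in cohomology, which does not occur for abelian schemes. For curves over finite fields the lemma is Chin's theorem \cite[Theorem 1.6]{chin}.
\end{proof}

\begin{lemm}\label{geom}
After a finite extension of $K$, we have $H=\prod_\ell H_\ell$, and this group is of semisimple type with $Z_\ell=\ker(\bS_\ell^\ssc(\Qq_\ell)\to\bS_\ell(\Qq_\ell))$.
\end{lemm}

\begin{proof}
Each of the following properties holds for some open subgroup of $H$ in place of $H$.
\begin{enumerate}
\item[(i)] The group is the product of its projections \cite{bgp}.
\item[(ii)] The group satisfies condition (+); see \cite{bgp} and \cite[Proposition 3.2]{gp}.
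\item[(iii)] We have $H_\ell\subset\bS_\ell(\Qq_\ell)$ for all $\ell\neq p$. For almost all $\ell$, the preimage of $H_\ell$ in $\bS_\ell^\ssc(\Qq_\ell)$ is $\cS_\ell(\Zz_\ell)$ for a semisimple model $\cS_\ell$ of $\bS_\ell^\ssc$ over $\Zz_\ell$ \cite[Theorems 1.1 and 1.2]{cht}.
\end{enumerate}
A subgroup of index less than $\ell$ contains all pro-$\ell$ subgroups. Hence (ii) and (iii) pass to open subgroups. An open subgroup of a product contains an open subgroup that is a product. So after a finite extension of $K$ all three properties hold for $H$.

For almost all $\ell$, the quotient of $H_\ell$ by the image of $\cS_\ell(\Zz_\ell)$ embeds in $H^1(\Qq_\ell,\nu_\ell)$, where $\nu_\ell=\ker(\bS_\ell^\ssc\to\bS_\ell)$. This is an abelian group of order prime to $\ell$, so the quotient is trivial by (ii). Thus $H_\ell\cong\cS_\ell(\Zz_\ell)/Z_\ell$. For every $\ell\ne p$ the group $H_\ell$ is Zariski dense in $\bS_\ell$, so its Lie algebra is semisimple.
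\end{proof}

\begin{lemm}\label{quot}
The group $G_A^*(K)/H$ belongs to $\cP$.
\end{lemm}

\begin{proof}
The group is a quotient of an open subgroup of $\Gal(\kappa)$. This settles the cases where $\kappa$ is algebraically closed, finite or archimedean.

Let $\kappa$ be non-archimedean, with residue characteristic $p_0$. The assertion is insensitive to finite extensions of $\kappa$ and $K$. As in the proof of \cite[Theorem 3.5]{gp}, we may therefore assume that $A$ extends to an abelian scheme over a smooth geometrically connected $\kappa$-variety with function field $K$ and with a rational point. We may also assume that the fibre $B$ at this point is semistable.

Then $G_A^*(K)=H\cdot G_B^*(\kappa)$, so it suffices to show that $G_B^*(\kappa)\in\cP$. For $\ell\ne p_0$, inertia acts unipotently on the Tate module of $B$, hence through its tame quotient. So the projection of $G_B^*(\kappa)$ to the factors with $\ell\ne p_0$ is an extension of a procyclic group by a procyclic group. The kernel of this projection is a compact $p_0$-adic Lie group.
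\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that the conclusion of Lemma \ref{geom} holds. Each $H_\ell$ is then normal in $G_A^*(K)$. By Lemma \ref{quot} and Proposition \ref{fp}, the group $G_A^*(K)$ is finitely presented if and only if $Z_\ell=1$ for almost all $\ell$.

By Lemma \ref{indep}, each $\bS_\ell$ is simply connected if and only if $\bS$ is. In that case all $Z_\ell$ are trivial. Otherwise $\nu=\ker(\bS^\ssc\to\bS)$ is nontrivial, and $Z_\ell\ne1$ for almost every $\ell$ that splits completely in the extension of $F$ generated by the points of $\nu$. There are infinitely many such $\ell$.
\end{proof}

\begin{rema}\upshape
Both alternatives of Theorem \ref{main2} occur. A non-isotrivial elliptic curve has $\bS=\mathrm{SL}_2$, so its group is finitely presented. For the generic fibre of one of Mumford's families over $\Cc$, the group $\bS$ is the image of $\mathrm{SL}_2^3$ in the tensor product of the three standard representations. It has fundamental group $(\Zz/2)^2$, so $G_A(K)$ is finitely generated but not finitely presented. Whenever $\kappa$ is algebraically closed of characteristic zero, Lemma \ref{geom} and Proposition \ref{two} show that $G_A(K)$ has an open subgroup generated by two elements.
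\end{rema}

\end{document}
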